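# Exponentially long and global stability of the solitary manifold of the forced sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study kinks of speed $O(\mu)$ for $\theta_{tt}-\theta_{xx}+\sin\theta=f(x)$, where $f$ is any measure of total variation at most $\mu^2$. We construct a deformed solitary manifold such that solutions starting $\eta$-close to it in the energy norm stay $C\eta$-close up to time $c/\eta$. Here $\eta$ may be as small as $e^{-c/\mu}$, and this threshold is optimal apart from the value of $c$. If the kink escapes from a localized force, the estimate holds for all positive times.

## 1. Introduction

We consider
$$\theta_{tt}-\theta_{xx}+\sin\theta=f(x),\qquad t,x\in\mathbb R. \tag{1}$$
Let $K(x)=4\arctan e^x$. For $p=(\xi,u)$ and $\gamma=(1-u^2)^{-1/2}$, the classical kink states are
$$Z_0(p)=(Q,u\partial_\xi Q),\qquad Q=K(\gamma(x-\xi)).$$
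We write $\|\cdot\|$ for the norm of $\mathcal H=H^1\times L^2$ and $\langle a,b\rangle=\int ab\,dx$. The symplectic form is $\Omega((v,w),(v',w'))=\langle v,w'\rangle-\langle w,v'\rangle$.

### 1.1 Previous results

Following Stuart's perturbation theory for kinks [S], Mashkin [M1] considers forces $F(\varepsilon,\cdot)=O(\varepsilon^{k+1})$ that are $C^n$ in $\varepsilon$, with $n\ge k+1$, and take values in $\{f:(1+x^2)^{1/2}f\in H^1\}$. His main theorem provides a "virtual solitary manifold". Solutions starting $\varepsilon^n$-close to it, with speed $O(\varepsilon^{(k+1)/2})$, follow an ODE trajectory on it with error $O(\varepsilon^n)$ up to time $c\,\varepsilon^{-(k+1)/2}$. In that time the kink travels a bounded distance.

The sequel [M2] states that, for certain forces analytic in $\varepsilon$, there is a manifold which is invariant while the kink stays in a fixed bounded interval. It concerns only data exactly on the manifold, and the time it guarantees is $c/\varepsilon$. See also the remark in §1.3.

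The closest results I know in other settings are the following.

* Kristiansen and Wulff [KW] construct exponentially accurate slow manifolds for analytic slow–fast Hamiltonian systems with infinitely many fast modes. If $\mu$ is the ratio of time scales, they prove exponential closeness up to time $c\mu^{-2}$ for data on the manifold.
* Bambusi and Maspero [BM] prove almost conservation of the mechanical energy of an NLS soliton in a weak potential, for times given by any inverse power of the small parameter.
* Moutinho [Mo] proves that slow kink collisions in the $\phi^6$ model are elastic up to any power of the speed.

### 1.2 New results

Let $f$ be a real measure of total variation at most $\mu^2$, with $\mu$ small. A contraction argument in $L^1\cap L^\infty$ for $g=\frac12e^{-|\cdot|}*(f+g-\sin g)$ gives the small solution of $-g''+\sin g=f$, and
$$\|g\|_{W^{1,1}}+\|g\|_{W^{1,\infty}}\le C\mu^2 .$$
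For $\phi=\theta-g$, equation (1) becomes
$$\phi_{tt}-\phi_{xx}+\sin(\phi+g)-\sin g=0. \tag{2}$$
The nonlinearity is globally Lipschitz, so (2) is globally well posed in $(K,0)+\mathcal H$. Put
$$U(\xi)=-\int K(x-\xi)\,df(x),\qquad \rho(\xi)=\sup_x|g(x)|e^{-|x-\xi|/4}.$$
Since $\rho\le(|g|+|g'|)*e^{-|\cdot|/4}$, we have
$$\|\rho\|_\infty+\|\rho\|_1\le C\mu^2,\qquad \|U'\|_1\le2\pi\mu^2. \tag{3}$$

**Theorem 1.** There are absolute constants $c,C,\mu_0>0$ with the following property. Let $0<\mu\le\mu_0$, and let $f$ have total variation at most $\mu^2$. Then there are real-analytic maps $Z$ and $\lambda$ on $\mathbb R\times(-4\mu,4\mu)$, with
$$\|Z-Z_0\|\le C\rho(\xi),\qquad |8\lambda+U'(\xi)|\le C\mu^2\rho(\xi),$$
for which the following holds. Let $\phi$ solve (2), let $p_0=(\xi_0,u_0)$ with $|u_0|\le\mu$, and suppose
$$\|(\phi,\phi_t)(0)-Z(p_0)\|\le\eta,\qquad e^{-c/\mu}\le\eta\le c\mu .$$
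Then there is a $C^1$ curve $p(t)=(\xi(t),u(t))$, $t\in\mathbb R$, with $|p(0)-p_0|\le C\eta$, such that (a) and (b) hold for
$$|t|\le\max(\mu^{-2},\,c/\eta).$$

(a) We have $\|(\phi,\phi_t)(t)-Z(p(t))\|\le C\eta$ and $|\dot\xi-u|+|\dot u-\lambda(p)|\le C\eta^2$.

(b) Let $\bar p$ solve $\dot{\bar\xi}=\bar u$, $\dot{\bar u}=\lambda(\bar p)$, $\bar p(0)=p(0)$. Then
$$\|(\phi,\phi_t)(t)-Z(\bar p(t))\|\le C\eta+C\eta^2\mu^{-2}e^{C\mu|t|}.$$
If $|\bar u|/\mu+|\lambda(\bar p)|/\mu^2\ge\alpha>0$ along the whole orbit, the last term can be replaced by $C_\alpha\eta^2\mu^{-2}(1+\mu|t|)$.

If the initial perturbation is $\Omega$-orthogonal to $\partial_\xi Z(p_0)$ and $\partial_uZ(p_0)$, then $p(0)=p_0$.

**Theorem 2 (escaping kinks).** Let $0<\alpha\le1$ and $\mu\le\mu_0(\alpha)$. In Theorem 1, assume also that $\int|x-\xi_0|\,d|f|\le\mu$, and that the solution of Newton's equation
$$8\ddot\xi_N=-U'(\xi_N),\qquad (\xi_N,\dot\xi_N)(0)=p_0,$$
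satisfies $|\dot\xi_N(t)|\ge\alpha\mu$ for $t\ge1/(\alpha\mu)$. Then (a) holds for **all** $t\ge0$, with $C_\alpha$ in place of $C$.

Theorem 2 covers both transmission and reflection. For $f=\mu^2f_0$ and $u_0=\mu u_1$, it applies as soon as $f_0$ has a finite first moment and the rescaled Newtonian orbit escapes with nonzero speed.

**Theorem 3 (optimality).** For each small $\mu$ there are a Schwartz force with $\|f\|_1\le\mu^2$ and a solution of (2) with the following property. Let $T_1=100\mu^{-2}$. Let $Z^*$ be any family on $\mathbb R\times(-4\mu,4\mu)$ with $\|Z^*-Z_0\|\le\mu e^{-|\xi|/4}$; the map $Z$ of Theorem 1 is one such family. At time $-T_1$ the solution is within $e^{-25/\mu}$ of $Z^*(-\mu T_1,\mu)$. At time $T_1$ its distance from the whole family is at least $e^{-12/\mu}$.

The forces of [M1] are integrable, so Theorem 1 applies to them with $\mu=C\varepsilon^{(k+1)/2}$ and $\eta=\varepsilon^n$. The comparison is as follows.

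| | [M1] | This paper |
|---|---|---|
| Force | weighted $H^1$, $C^n$ in $\varepsilon$ | any small measure |
| Accuracy | $\varepsilon^n$, with $n$ limited by smoothness | every $\varepsilon^n$, down to $e^{-c/\mu}$ |
| Time of $\varepsilon^n$-closeness to the manifold | $\varepsilon^{-(k+1)/2}$ | $\varepsilon^{-n}$ |
| Time of $\varepsilon^n$-tracking, for orbits away from equilibria | $\varepsilon^{-(k+1)/2}$ | $\varepsilon^{-n+(k+1)/2}$ |
| Time for data on the manifold | $\varepsilon^{-(k+1)/2}$ | $e^{c/\mu}$ |
| Time for escaping kinks (Theorem 2) | $\varepsilon^{-(k+1)/2}$ | $\infty$ |

I do not claim that the time $c/\eta$ is optimal for trapped kinks, and I do not discuss smooth dependence of $Z$ on a parameter $\varepsilon$. Theorem 3 shows optimality over the class of forces in Theorem 1; its example is much smaller than $\mu^2$.

### 1.3 Method

The manifold comes from an iteration with Cauchy estimates, in the manner of Neishtadt and MacKay (see [KW]). The main difficulty is that the usual Lyapunov estimate controls the radiation only up to time $\mu^{-2}$.

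For Theorem 1 we use a multiplier in time frequency that measures wave action at bounded frequencies and energy at high frequencies. It is built from hyperbolic tangents, whose commutators have an exact formula of the kind used by Howland and Kato [K].

For Theorem 2 we use a localized momentum, as in [MMT], with a cutoff that depends on the solution and avoids concentrations of energy. This is inspired by Graf's convex function in $N$-body scattering [G].

**Remark.** Both [M1] and [M2] invert the linear operator of [M1, Proposition 3.2]. For fixed $u\ne0$ it reduces to $\mathcal P=u^2\partial_\xi^2-\partial_x^2+\cos Q$ on polynomially weighted spaces over $\mathbb R^2$, plus terms exponentially localized at $x=\xi$. Let $\chi$ be a bump function supported off the diagonal, and put $\chi_j=\chi(\xi/j,x/j)\cos(\xi/u)$. Then $\|\mathcal P\chi_j\|_2\le C_uj^{-1}\|\chi_j\|_2$. Since $\mathcal P$ is symmetric, this appears to rule out a bounded inverse. I therefore use no result of these two papers.

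**Conventions.** The parameter $\mu$ is always sufficiently small, and constants are absolute unless stated otherwise. Put
$$Y_\xi=K'(\cdot-\xi)=2\operatorname{sech}(\cdot-\xi),\qquad L_\xi=-\partial_x^2+\cos K(\cdot-\xi).$$
Then $\langle Y_\xi,Y_\xi\rangle=8$. For real $\xi$, the Pöschl–Teller operator $L_\xi$ has spectrum $\{0\}\cup[1,\infty)$, and its kernel is spanned by $Y_\xi$.

## 2. The manifold

Given $h(p;x)$ and $\lambda(p)$, define
$$b=(u,\lambda),\quad \partial_b=u\partial_\xi+\lambda\partial_u,\quad \Phi=Q+h,\quad \Psi=\partial_b\Phi,\quad Z=(\Phi,\Psi),$$
$$R=\partial_b^2\Phi-\Phi_{xx}+\sin(\Phi+g)-\sin g.$$
We use the complex domains and weighted norms
$$\mathcal O_r=\{|\operatorname{Im}\xi|<r,\ |u|<(4+r)\mu\},\qquad |h|_{j,\xi}=\sum_{i\le j}\sup_xe^{|x-\operatorname{Re}\xi|/2}|\partial_x^ih|.$$
Below, $\rho$ means $\rho(\operatorname{Re}\xi)$.

**Proposition 4.** There are constants $r_0,c_0\in(0,1)$ and functions $h,\lambda$ on $\mathcal O_{r_0}$ that are holomorphic in $p$, real for real $p$, and even in $u$, such that
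$$|h|_{2,\xi}+|\lambda|\le C\rho,\qquad |R|_{0,\xi}\le C\nu\rho,\qquad |8\lambda+U'|\le C\mu^2\rho, \tag{4}$$
where $\nu=e^{-c_0/\mu}$.

*Proof.* If $g=0$, take $h=\lambda=0$. Otherwise $\rho>0$.

First consider the linear problem
$$L_\xi h-\lambda Y_\xi=S,\qquad \langle h,Y_\xi\rangle=0.$$
For $\xi=0$, its unique solution is $\lambda=-\langle S,Y_0\rangle/8$ and
$$h=c_*Y_0-Y_0\int_0^xY_0^{-2}(x')\int_{-\infty}^{x'}Y_0\,(S+\lambda Y_0)\,dx''\,dx',$$
with $c_*$ fixed by orthogonality. The inner integral is $O(e^{-3|x'|/2}|S|_{0,0})$. Hence $|h|_{2,0}+|\lambda|\le C|S|_{0,0}$. By translation and a Neumann series, the solution operator $\mathcal G:S\mapsto(h,\lambda)$ is holomorphic and uniformly bounded on a strip $|\operatorname{Im}\xi|<4r_0\le\frac12$.

Write $y=(h,\lambda)$. Since $u^2\partial_\xi^2Q-Q_{xx}+\sin Q=0$, we have $R=L_\xi h-\lambda Y_\xi+S(y)$, where
$$\begin{aligned}S(y)={}&\partial_b^2h+\lambda\big(\partial_\xi Q+Y_\xi+2u\partial_\xi\partial_uQ+\lambda\partial_u^2Q\big)+(\partial_b\lambda)\partial_uQ\\&+\sin(Q+g+h)-\sin Q-\sin g-h\cos K(\cdot-\xi).\end{aligned}$$
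The function $K$ is holomorphic on $\{|\operatorname{Im}X|<1+|\operatorname{Re}X|\}$, and there $|K'|\le Ce^{-|\operatorname{Re}X|}$. So on $\mathcal O_{4r_0}$, in the norm $|\cdot|_{0,\xi}$,
$$Q-K(\cdot-\xi),\ \partial_\xi Q+Y_\xi=O(\mu^2),\qquad \partial_uQ,\ \partial_\xi\partial_uQ=O(\mu),\qquad \partial_u^2Q=O(1).$$
Also $|S(0)|\le C|g(x)|e^{-3|x-\operatorname{Re}\xi|/4}$.

Let $[y]_r=\sup_{\mathcal O_r}(|h|_{2,\xi}+|\lambda|)/\rho$ and $[S]_r=\sup_{\mathcal O_r}|S|_{0,\xi}/\rho$. Then $[\mathcal GS(0)]_{4r_0}\le C_0$ for an absolute $C_0$.

Put $d=M\mu$ with $M\ge1$, and let $[y]_r,[y']_r\le2C_0$. The weights change by bounded factors over unit distances. By Cauchy's estimate, shrinking $r$ by $d$ therefore bounds $\partial_\xi$ and $\mu\partial_u$ by $C/d$. Since $\rho\le C\mu^2$, it bounds $\partial_b$ by $C/M$, and $(\lambda-\lambda')\partial_u$ by $C[y-y']_r/M$. Consequently
$$[S(y)-S(y')]_{r-2d}\le C(M^{-1}+\mu)[y-y']_r .$$
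Fix $M$ so large that this factor, multiplied by the bound for $\mathcal G$, is at most $\frac12$.

Set $y_0=0$ and $y_{j+1}=-\mathcal GS(y_j)$. By induction, $[y_{j+1}-y_j]_{4r_0-2jd}\le2^{-j}C_0$. Stop at $j=\lfloor r_0/d\rfloor$. The residual is $R=S(y_j)-S(y_{j-1})$, which gives the first two bounds on $\mathcal O_{2r_0}$. The iteration preserves reality and evenness.

On $\mathcal O_{r_0}$, Cauchy's estimate now gives $S(y)=(\cos K(\cdot-\xi)-1)\sin g+O(\mu^2\rho)$. Pairing the formula for $R$ with $Y_\xi$ yields
$$8\lambda=\langle\sin g,Y_\xi''-Y_\xi\rangle+O(\mu^2\rho)=-\int Y_\xi\,df+O(\mu^2\rho).$$
This is the last bound. ∎

For real $p$ with $|u|\le4\mu$, Cauchy's estimate extends (4) to any fixed number of derivatives $\partial_\xi$ and $\mu\partial_u$. In the weighted norms, therefore,
$$\partial_\xi Z=(-Y_\xi,0)+O(\mu),\quad \partial_uZ=(0,-Y_\xi)+O(\mu),\quad \partial_p^2Z=O(1),\quad \partial_p^3Z=O(\mu^{-1}), \tag{5}$$
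$$(\partial_x+\partial_\xi)Z=O(\rho),\qquad (\partial_x+\partial_\xi)\partial_pZ=O(\rho/\mu). \tag{6}$$

**The reduced flow.** Let $\varphi_t$ be the flow of $b$. In the norm $|p|_\mu=|\xi|+|u|/\mu$, both $b$ and its Lipschitz constant are $O(\mu)$.

Real orbits starting in $|u|\le2\mu$ are global and stay in $|u|\le3\mu$. To see this, use evenness to write $\lambda=\tilde\lambda(\xi,u^2)$. By (3) and (4), a solution of $\mathsf y'(\xi)=2\tilde\lambda(\xi,\mathsf y)$ with an initial value in $[0,4\mu^2]$ exists for all $\xi$ and varies by at most $2\mu^2$. The curve $u^2=\mathsf y(\xi)$ is invariant, because
$$\partial_b(u^2-\mathsf y)=2u\big(\tilde\lambda(\xi,u^2)-\tilde\lambda(\xi,\mathsf y)\big).$$
Since $|b|_\mu\le C\mu$ on $\mathcal O_{r_0}$, these orbits extend holomorphically to a strip $|\operatorname{Im}t|<c_1/\mu$, with values in $\mathcal O_{r_0}$.

## 3. Modulation, energy and impulse

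Equation (2) conserves
$$H(\phi,\psi)=\int\Big(\tfrac12\psi^2+\tfrac12\phi_x^2+W\Big)dx,\qquad W(g,\phi)=\cos g-\cos(\phi+g)-\phi\sin g.$$
Its vector field $\mathcal X$ satisfies $dH=\Omega(\mathcal X,\cdot)$, and by construction
$$\mathcal X(Z)=\partial_bZ-(0,R). \tag{7}$$

Put $\mathcal E(p)=H(Z(p))$ and $m=\Omega(\partial_\xi Z,\partial_uZ)$. For $Z_0$ the latter quantity equals $8\gamma^3$. The two components of $Z-Z_0$ are $O(\rho)$ and $O(\mu\rho)$, as are their derivatives $\partial_\xi$ and $\mu\partial_u$, and $\partial_\xi\Psi=O(\mu)$. Together with (7), this gives
$$m=8\gamma^3+O(\rho),\qquad \partial_\xi\mathcal E=-m\lambda+O(\nu\rho),\qquad \partial_u\mathcal E=mu+O(\nu\rho). \tag{8}$$
Integrating and using (3) and (4), we get
$$\mathcal E=\text{const}+4u^2+U(\xi)+O(\mu^4). \tag{9}$$

From now on $\phi$ is as in Theorem 1. We take $c\le c_0/3$, so that $\nu\le\eta^3$. Indices $j,k$ range over $\{\xi,u\}$.

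**Lemma 5.** For all $t\in\mathbb R$ we can write $(\phi,\phi_t)=Z(p(t))+z(t)$, with $z=(v,w)$ and $\Omega(z,\partial_jZ)=0$. The point $p(0)$ is as stated in Theorem 1, and $|u|\le2\mu$, $\|z\|\le9\mu$. With $\epsilon=\dot p-b(p)$,
$$\tfrac17\|z\|^2-C\nu\le H-\mathcal E(p)\le\|z\|^2+C\nu, \tag{10}$$
$$|\epsilon|+|\dot\epsilon|\le C(\|z\|^2+\nu). \tag{11}$$

*Proof.* Up to sign, the Jacobian in $p$ of the orthogonality conditions is
$$M_{jk}=\Omega(\partial_kZ,\partial_jZ)-\Omega(z,\partial_k\partial_jZ).$$
By (5), it is within $O(\mu)$ of a fixed invertible matrix when $\|z\|=O(\mu)$. The contraction principle gives a unique $p(0)$ in $|p-p_0|\le\mu$, and $|p(0)-p_0|\le C\eta$. The implicit function theorem continues $p$ as a $C^1$ curve while $|u|<3\mu$ and $\|z\|<10\mu$.

Orthogonality and (5) give $\langle v,Y_\xi\rangle=O(\mu\|z\|)$. Using also $\langle L_\xi v,v\rangle\ge\|v_x\|_2^2-\|v\|_2^2$, we obtain
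$$\langle L_\xi v,v\rangle\ge\max\big(\|v\|_2^2,\tfrac13\|v\|_{H^1}^2\big)-C\mu^2\|z\|^2. \tag{12}$$
By (7) and orthogonality, $dH(Z)z=\langle R,v\rangle$. Taylor's formula then proves (10). By (3), (9), (10) and conservation of $H$,
$$4u^2+\tfrac17\|z\|^2\le4u(0)^2+\|z(0)\|^2+2\pi\mu^2+C\mu^4\le11\mu^2$$
if $c$ is small. So the decomposition is global, with the stated bounds.

The remainder satisfies
$$\dot z=Az-\epsilon\cdot\partial_pZ+(0,N-R), \tag{13}$$
where
$$Az=(w,\ v_{xx}-\cos(\Phi+g)v),\qquad N=\sin(\Phi+g)+v\cos(\Phi+g)-\sin(\Phi+g+v).$$
The operator $A$ is skew with respect to $\Omega$. Differentiating (7) shows that $A\partial_jZ=\partial_b\partial_jZ-(0,\partial_jR)$ modulo tangent vectors. Differentiating the orthogonality conditions therefore gives
$$\sum_kM_{jk}\epsilon_k=-\langle N-R,\partial_j\Phi\rangle+\langle v,\partial_jR\rangle. \tag{14}$$
This proves the bound on $\epsilon$.

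Next, (13) gives $\|\dot z\|_{L^2\times H^{-1}}\le C(\|z\|+\nu)$. We also have $|\dot p|\le C\mu$ and $|N_t|\le C(|v||v_t|+v^2)$. Hence $\dot M_{jk}=O(1)$ by (5), and the right side of (14) has derivative $O(\|z\|^2+\nu)$. This proves the bound on $\dot\epsilon$. ∎

Let $I(t)$ be any primitive of $\langle N,g_x\rangle$. It is the impulse that the background gives to the radiation. Let $\mathsf u$ be the inverse function of $u\mapsto8\gamma u$, so that $0<\mathsf u'\le\frac18$. Define
$$q=\langle w,v_x\rangle+I,\qquad J=\int_0^q\mathsf u(8\gamma u-r)\,dr .$$

**Lemma 6.** We have
$$\Big|\frac d{dt}\big(H-\mathcal E(p)+J\big)\Big|\le C\rho(\xi)\big(\|z\|^2+\nu+|q|\big), \tag{15}$$
and, for all $s,t$,
$$\|z(t)\|^2+\nu\le Ce^{C\mu^2|t-s|}\big(\|z(s)\|^2+\nu\big). \tag{16}$$

*Proof.* The $x$-derivative of $\cos(\Phi+g)-\cos(\Phi+g+v)-v\sin(\Phi+g)$ has integral zero. With (13), this gives
$$\dot q=\sum_k\epsilon_k\Omega(z,\partial_x\partial_kZ)-\langle N,\Phi_x\rangle-\langle R,v_x\rangle .$$
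Equation (14) with $j=\xi$ reads
$$m\epsilon_u=-\sum_k\epsilon_k\Omega(z,\partial_\xi\partial_kZ)+\langle N,\partial_\xi\Phi\rangle+O(\nu\rho).$$
Subtract, and use (6) and $\|z\|\le9\mu$. The result is $\dot q=m\epsilon_u+O(\rho(\|z\|^2+\nu))$. By (8),
$$\frac d{dt}\mathcal E(p)=u\dot q+O\big(\rho(\|z\|^2+\nu)\big),\qquad \frac d{dt}(8\gamma u-q)=O(\rho).$$
Writing $J=\int_0^q\mathsf u((8\gamma u-q)+r)\,dr$, we find $\dot J=u\dot q+O(\rho|q|)$. This proves (15).

For (16), take $I(s)=0$, and let $B^2$ be the supremum of $\|z\|^2+\nu$ on $|t-s|\le c'\mu^{-2}$, where $c'\le1$. On this interval $|q|\le CB^2$ and $|J|\le C\mu B^2$. So (10) and (15) give
$$B^2\le C(\|z(s)\|^2+\nu)+C(c'+\mu)B^2.$$
Choose $c'$ small, absorb the last term, and iterate. ∎

## 4. Proof of Theorem 1

**Proposition 7.** There are absolute constants $\kappa\in(0,1)$ and $C$ with the following property. Suppose $\|z\|\le B$ on $[0,T]$, where
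$$T\ge\mu^{-2},\qquad BT\le\kappa,\qquad B\ge\max\big(\sqrt\nu,\ e^{-\kappa/(20\mu)}\big).$$
Then $\|z(T)\|^2\le C(\|z(0)\|^2+\nu)+\frac12B^2$.

*Proof.* Let $\kappa\le\min(1,c_1/3)$ and $a=\kappa/\mu$. The constants below do not depend on $\kappa$. We choose $\kappa$ at the end, and then take $\mu$ so small that $a$ is large. Note that $B\le\mu^2$ and $T\le e^{a/20}$.

By (16) and (11), on $\mathcal I=[-2/\mu,T+2/\mu]$ we have $\|z\|\le CB$ and $|\epsilon|+|\dot\epsilon|\le CB^2$. In this proof, $(\cdot,\cdot)$ and $\|\cdot\|_{L^2}$ denote the Hermitian product and the norm of $L^2(\mathbb R^2_{t,x})$.

**Step 1. A potential analytic in time.** Let $\hat p=(\hat\xi,\hat u)$ equal $p$ on $\mathcal I$, and continue it outside $\mathcal I$ by the flow $\varphi$. Then $|\dot{\hat\xi}|\le3\mu$, and Gronwall's lemma gives
$$|\hat p(t)-\varphi_{t-s}\hat p(s)|_\mu\le CB^2\mu^{-2}e^{C\mu|t-s|}\le CBe^{C\mu|t-s|}.$$
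Put $V_p=\cos(\Phi(p)+g)-\cos g$, which is $O(e^{-|x-\operatorname{Re}\xi|/2})$ on $\mathcal O_{r_0}$. Define
$$V(t,x)=\frac\mu{\sqrt\pi}\int_{\mathbb R}e^{-\mu^2(t-s)^2}\,V_{\varphi_{t-s}\hat p(s)}(x)\,ds .$$
For real $t$, the function $V$ is real and
$$\|V(t)-V_{\hat p(t)}\|_\infty\le CB. \tag{17}$$
It is holomorphic for $|\operatorname{Im}t|<c_1/\mu$, where it is $O(e^{-|x-\hat\xi(\operatorname{Re}t)|/2})$. Set
$$V^\pm=V(t\pm ia,x),\qquad \omega(t,x)=\frac1{1+(x-\hat\xi(t))^2}+|g(x)|,\qquad \|y\|_\omega^2=\iint\omega|y|^2.$$
Cauchy's estimate and the speed bound give
$$|V^\pm|\le C\omega,\qquad |V^\pm-V|\le C\kappa\,\omega,\qquad \frac{\omega(t,x)}{\omega(t',x)}\le(1+3\mu|t-t'|)^2. \tag{18}$$

Let $P=\partial_t^2-\partial_x^2+\cos g+V$. By (13), on $\mathcal I$,
$$Pv=N-R-\epsilon\cdot\partial_p\Psi-\partial_t(\epsilon\cdot\partial_p\Phi)+(V-V_p)v.$$
Thus $\|Pv(t)\|_2\le CB^2$ on $\mathcal I$. Also $\|v_t-w\|_2\le CB^2$ there.

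Fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Put
$$\zeta(t)=\chi(\mu t)\chi(\mu(T-t)),\qquad y=\zeta v,\qquad \mathcal F=Py=2\zeta'v_t+\zeta''v+\zeta Pv.$$
With $\mathcal J=[-1/\mu,0]\cup[T,T+1/\mu]$, we have
$$\|\mathcal F(t)\|_2\le CB(\mu1_{\mathcal J}+B1_{\mathcal I}),\qquad \|\mathcal F\|_{L^2}\le CB,\qquad \|y\|_{H^1(\mathbb R^2)}\le CB\sqrt T. \tag{19}$$

**Step 2. Two exact identities.** Let $D=-i\partial_t$. For $s\in\mathbb R$ put
$$S_s=\operatorname{sech}a(D-s),\qquad G_s=\tanh a(D-s),\qquad y_s=S_sy,\qquad \mathcal F_s=S_s\mathcal F.$$
The convolution kernels of $S_s$ and $G_s$ are, respectively,
$$e^{ist}k(t)\quad\text{with}\quad k(t)=\frac1{2a}\operatorname{sech}\frac{\pi t}{2a},\qquad\text{and}\qquad \text{p.v.}\,\frac{ie^{ist}}{2a\sinh(\pi t/2a)}.$$
The second kernel, multiplied by $|t|$, has $L^1$ norm at most $Ca$. By (18) and Young's inequality, $\omega^{-1/2}G_s\omega^{1/2}-G_s$ has norm $O(\kappa)$ on $L^2$. So $G_s$ is uniformly bounded on $L^2(\omega^{-1}dt\,dx)$.

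Let $\mathsf A=a(D-s)$ and $y^\pm=e^{\pm\mathsf A}y_s$. Then $y=\frac12(y^++y^-)$ and $G_sy=\frac12(y^+-y^-)$. By the Paley–Wiener theorem, $e^{\pm aD}$ is the translation $t\mapsto t\mp ia$ on the Hardy space of the strip $|\operatorname{Im}t|<a$, which contains $y_s$. Hence $Vy^\pm=e^{\pm\mathsf A}(V^\pm y_s)$. Since $S_se^{\pm\mathsf A}=1\pm G_s$, we get the first identity:
$$S_s(Vy)=\tfrac12\sum_\pm(1\pm G_s)(V^\pm y_s). \tag{20}$$

The operator $P-V$ is symmetric and commutes with $G_s$. This gives the second identity:
$$\operatorname{Im}(\mathcal F,G_sy)=\operatorname{Im}(Vy,G_sy)=\tfrac12\operatorname{Im}(Vy^-,y^+)=\tfrac12\iint(\operatorname{Im}V^-)|y_s|^2 .$$
In particular,
$$|\operatorname{Im}(\mathcal F,G_sy)|\le C\kappa\|y_s\|_\omega^2 . \tag{21}$$
We now bound the right side, independently of $T$, for $s$ in the spectral gap and for large $|s|$.

**Step 3. The gap.** Let $s=\pm\frac12$. By (18) and (20), $\|Py_s-\mathcal F_s\|_{L^2}\le C\kappa\|y_s\|_{L^2}$. By (17), $P=-D^2+L_{\hat\xi(t)}+O(\mu^2)$. Since $\|(L_\xi-\frac14)^{-1}\|=4$,
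$$\|y_s\|_{L^2}\le4\|(D^2-\tfrac14)y_s\|_{L^2}+C(\kappa+\mu^2)\|y_s\|_{L^2}+CB.$$
Splitting the time frequencies $\tau$ at $|\tau-s|=\frac1{20}$ gives
$$\|(D^2-\tfrac14)y_s\|_{L^2}\le\tfrac1{10}\|y_s\|_{L^2}+Ce^{-a/40}\|y\|_{L^2}.$$
The last term is $O(B)$ because $T\le e^{a/20}$. For small $\kappa$ we conclude that
$$\|y_{\pm1/2}\|_\omega\le CB. \tag{22}$$

**Step 4. High frequencies.** For every $s$ we have
$$(\partial_t^2-\partial_x^2+1)y_s=\mathcal F_s+\mathcal F_s',\qquad \mathcal F_s'=(1-\cos g)y_s-S_s(Vy).$$
Step 2 gives $\iint|\mathcal F_s'|^2/\omega\le C\|y_s\|_\omega^2$. The equation also shows that $y_s\in H^2(\mathbb R^2)$.

Let $\Gamma=\int_{-\infty}^x\omega\,dx'$, so that $0\le\Gamma\le C$ and $|\Gamma_t|\le3\mu\omega$. Multiply the equation by $\Gamma\partial_x\bar y_s$ and integrate the real part:
$$\tfrac12\iint\omega\big(|\partial_ty_s|^2+|\partial_xy_s|^2-|y_s|^2\big)=\operatorname{Re}\iint\big(\Gamma_t\,\partial_ty_s+\Gamma(\mathcal F_s+\mathcal F_s')\big)\partial_x\bar y_s .$$
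It follows that
$$\|Dy_s\|_\omega^2\le C\|y_s\|_\omega^2+C\iint|\mathcal F_s||\partial_xy_s|.$$

Fix $\chi_1\in C_c^\infty(-\frac12,\frac12)$ with $\chi_1(0)=1$. By (18), translation by $t'$ has norm at most $1+3\mu|t'|$ for $\|\cdot\|_\omega$. Writing $\chi_1(D/\Lambda)$ as an average of translations, we get, for $\Lambda\ge1$,
$$\|y_s-\chi_1(D/\Lambda)y_s\|_\omega\le C\Lambda^{-1}\|Dy_s\|_\omega .$$
Fix a large absolute $\Lambda$ and combine the last two inequalities. For $|s|\ge\Lambda$ this gives
$$\|y_s\|_\omega^2\le C\iint|\mathcal F_s||\partial_xy_s|+Ce^{-a|s|}\|y\|_{L^2}^2.$$

Plancherel's theorem in $s$ gives, for each $t$,
$$\int\|\mathcal F_s(t)\|_2^2\,ds=2\pi\big(k^2*\|\mathcal F\|_2^2\big)(t),\qquad \int\|\partial_xy_s(t)\|_2^2\,ds\le CB^2 .$$
By (19) and the decay of $k$,
$$\big(k^2*\|\mathcal F\|_2^2\big)^{1/2}\le CB\big(\mu e^{-\mu\operatorname{dist}(t,\mathcal J)}+Be^{-\mu\operatorname{dist}(t,\mathcal I)}\big).$$
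The integral of this function over $t$ is $O(B)$, since $BT\le1$. Cauchy–Schwarz in $(s,x)$ now yields
$$\int_{|s|\ge\Lambda}\|y_s\|_\omega^2\,ds\le CB^2. \tag{23}$$

**Step 5. The multiplier.** Define
$$G=G_{1/2}+G_{-1/2}+\int_\Lambda^\infty(G_s+G_{-s})\,ds=2D+G_{1/2}+G_{-1/2}-\int_{-\Lambda}^\Lambda G_s\,ds .$$
By (21)–(23),
$$|\operatorname{Im}(\mathcal F,Gy)|\le C\kappa B^2. \tag{24}$$
The first expression shows that the symbol $G(\tau)$ is odd and increasing, and that $G(\tau)\ge1$ for $\tau\ge1/\sqrt2$. The second shows that $G(\tau)=2\tau+O(1)$. Therefore, for an absolute $c_2>0$,
$$c_2(\tau^2-\tfrac12)\le\tau G(\tau)\le C(1+\tau^2). \tag{25}$$
The second expression and the kernel bound of Step 2 also show that, for bounded $\beta(t)$ with Lipschitz constant $O(\mu)$,
$$\|[G,\beta]\|_{L^\infty_tL^2_x\to L^\infty_tL^2_x}\le C\kappa. \tag{26}$$

We evaluate the three terms of $(\mathcal F,Gy)$. First,
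$$|(\zeta Pv,Gy)|\le CB^3T\le C\kappa B^2.$$
Second, (26) with a cutoff around $\mathcal J$ gives $\|Gy\|_{L^2(\mathcal J\times\mathbb R)}\le CB\mu^{-1/2}$. Hence $|(\zeta''v,Gy)|\le C\mu B^2$.

The third term has imaginary part $2\operatorname{Re}(\zeta'Dv,Gy)$. The function $\vartheta=\sqrt{\chi\chi'}$ is Lipschitz, being the square root of a nonnegative test function. With $\vartheta_0=\vartheta(\mu t)$ and $\vartheta_T=\vartheta(\mu(T-t))$, we have $\zeta\zeta'=\mu(\vartheta_0^2-\vartheta_T^2)$.

Cut $v$ off smoothly inside $\mathcal I$, without changing it on $\operatorname{supp}\zeta$. Move $\zeta$ out of $G$, move one factor $\vartheta_0$ or $\vartheta_T$ into $G$, and move the other factor inside $D$. By (26) and $\mu|\mathcal J|=2$, the first two operations cost $O(\kappa B^2)$. The last costs $O(\mu B^2)$. Thus (24) becomes
$$|\mathcal N_T-\mathcal N_0|\le C\kappa B^2,\qquad \mathcal N_i=\mu\big(D(\vartheta_iv),G(\vartheta_iv)\big),\quad i\in\{0,T\}. \tag{27}$$

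**Step 6. Conclusion.** By (25) and (16),
$$\mathcal N_0\le C(\|z(0)\|^2+\nu)+C\mu B^2.$$
By (25) again,
$$\mathcal N_T\ge c_2\,\mu\int\vartheta_T^2\big(\|v_t\|_2^2-\tfrac12\|v\|_2^2\big)dt-C\mu B^2 .$$
Pairing $Pv$ with $\mu\vartheta_T^2v$ gives
$$\mu\int\vartheta_T^2\|v_t\|_2^2\,dt=\mu\int\vartheta_T^2\langle L_\xi v,v\rangle\,dt+O(\mu B^2).$$
Use this to replace three quarters of $\|v_t\|_2^2$. By (12), the new integrand is at least $\frac1{12}\|z\|^2-C\mu B^2$. Since $\mu\int\vartheta_T^2\,dt=\frac12$, (16) gives $\|z(T)\|^2\le C(\mathcal N_T+\nu+\mu B^2)$. With (27),
$$\|z(T)\|^2\le C(\|z(0)\|^2+\nu)+C\kappa B^2.$$
Choose $\kappa$ with $C\kappa\le\frac12$. ∎

**Proof of Theorem 1(a).** Take $B=C_*\eta$ with $C_*$ a large absolute constant, and take $c\le\min(\kappa/20,\kappa/C_*)$. By (16), $\|z\|<B$ on $[0,\mu^{-2}]$. If $\|z\|$ first reached $B$ at a time $T\le c/\eta$, Proposition 7 would give $B^2\le C\eta^2+\frac12B^2$. This is false for large $C_*$.

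The bound on the modulation equations is (11). Negative times follow by time reversal, since $\Phi$ and $\lambda$ are even in $u$.

**Proof of Theorem 1(b).** We have $\|Z(p)-Z(\bar p)\|\le C|p-\bar p|_\mu$. Use the variables $\mathsf p=(\xi,u/\mu)$ and $s=\mu t$, and put $\sigma=\eta^2/\mu^2$. Then
$$\mathsf p'=\mathsf b(\mathsf p)+O(\sigma),\qquad \mathsf b=(u/\mu,\ \lambda/\mu^2),$$
and $\mathsf b$ is bounded in $C^2$. Gronwall's lemma gives the first estimate.

For the second, we may assume that $\sigma$ is small in terms of $\alpha$, because $|\mathsf p-\bar{\mathsf p}|\le C|s|$ in any case. Let $\mathsf E=\mathcal E/\mu^2$. By (8), $\nabla\mathsf E=m\,\mathsf b^\perp+O(\nu)$. By (10), $\mathsf E$ varies by $O(\sigma)$ along $\mathsf p$. Since $\nu\le\eta^3$, it also varies by $O(\sigma)$ along $\bar{\mathsf p}$, on a time interval twice as long.

As long as $|d|$ is small in terms of $\alpha$, the implicit function theorem lets us write
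$$\mathsf p(s)=\bar{\mathsf p}(\tau(s))+d(s),\qquad d\perp\mathsf b(\bar{\mathsf p}(\tau)),\qquad \tau(0)=0.$$
Differentiating the orthogonality relation gives $|\tau'-1|\le C_\alpha(|d|+\sigma)$. The formula for $\nabla\mathsf E$ gives
$$\alpha|d|\le|\mathsf E(\mathsf p)-\mathsf E(\bar{\mathsf p}(\tau))|\le C\sigma .$$
So the representation persists, and $|\mathsf p(s)-\bar{\mathsf p}(s)|\le C_\alpha\sigma(1+|s|)$. ∎

## 5. Proof of Theorem 2

In this section constants may depend on $\alpha$. The construction commutes with translations and with the reflection $\phi\mapsto2\pi-\phi(-x)$, $g\mapsto-g(-x)$, $p\mapsto-p$. We may therefore assume that $\xi_0=0$ and that $\dot\xi_N\ge\alpha\mu$ for $t\ge t_0=1/(\alpha\mu)$.

The moment hypothesis and the integral equation for $g$ give $\int|x||g_x|\,dx\le C\mu$. Put
$$\ell(t)=\frac{\alpha\mu t}{16},\qquad t_1=\frac{64}{\alpha\mu^2},$$
and normalize $I(t_1)=0$.

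Radiation may stay near the force forever, so $\dot I$ is not controlled by $\rho(\xi)$. The key point is a one-sided bound.

**Lemma 8.** Suppose $\xi\ge4\ell$ and $\|z\|^2+\nu\le B^2\le\mu^2$ on $[t_1,T]$. Then $I\ge-C\mu^{-5/6}B^2$ on $[t_1,T]$.

*Proof.* **Step 1. A potential for the stress tensor.** Since $\ell\ge4/\mu$, we have $e^{-\ell/4}\le B$. On $x\le3\ell$, the energy norm of $Z(p)$ is therefore $O(e^{-\ell/2})=O(Be^{-\ell/4})$, and that of $(\phi,\phi_t)$ is $O(B)$.

Let $\mathsf e=\frac12(\phi_t^2+\phi_x^2)+W$ and $\mathsf s=\frac12(\phi_t^2+\phi_x^2)-W$. In the sense of distributions,
$$\partial_t\mathsf e=\partial_x(\phi_t\phi_x),\qquad \partial_t(\phi_t\phi_x)=\partial_x\mathsf s+W_g\,g_x .$$
By the first law there is a $C^1$ function $\mathcal U$ with
$$\mathcal U_x=\int_{-\infty}^x\mathsf e,\qquad \mathcal U_t=I(t)+\int_{-\infty}^x\phi_t\phi_x .$$
On $x\le3\ell$ we have $N+W_g=O(\Phi^2+|v\Phi|)=O(B^2e^{-\ell/4})$. The second law then gives, for $\ell\le x\le3\ell$,
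$$\mathcal U_{tt}=\mathsf s+O(B^2\mathsf r),\qquad \mathsf r(t)=e^{-\ell/4}+\int_\ell^\infty|g_x|\,dx .$$
The moment bound gives $\int_{t_1}^\infty\mathsf r\,dt\le C$.

Let $\beta=x/t$, and let $\mathcal T=\partial_t+\beta\partial_x$ be the derivative along rays. Note that $\mathcal T\beta=0$. We use the identities
$$\mathsf s+2\beta\phi_t\phi_x+\beta^2\mathsf e=(\phi_x+\beta\phi_t)^2+\tfrac12(1-\beta^2)(\phi_t^2-\phi_x^2-2W),$$
$$\phi_t^2-\phi_x^2-\phi W_\phi=\partial_t(\phi\phi_t)-\partial_x(\phi\phi_x),$$
together with $\phi W_\phi-2W=O(|\phi|^3)$. On $\ell\le x\le3\ell$ they give
$$\mathcal T^2\mathcal U\ge\tfrac12(1-\beta^2)\big[\mathcal T(\phi\phi_t)-\beta\partial_x(\phi\phi_t)-\partial_x(\phi\phi_x)\big]-C|\phi|^3-CB^2\mathsf r. \tag{28}$$

**Step 2. A weight adapted to the solution.** Put $E=\mathsf e/B^2$ and $n=|\phi|/B$. On $x\le3\ell$, the function $E$ is comparable to $(\phi^2+\phi_x^2+\phi_t^2)/B^2$. Its integral over this region is bounded, and so is $n$.

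Fix $\chi\in C_c^\infty(1,3)$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac32,\frac52]$. Define
$$\Theta=\frac{\mathcal U}{B^2}-A_0\frac{(x-2\ell)^2}{\ell},\qquad \mathcal Z=\int\chi(x/\ell)e^\Theta dx,\qquad \varpi=\frac{\chi(x/\ell)e^\Theta}{\mathcal Z}.$$
Write $\mathbb E[h]=\int h\varpi\,dx$. Since $|\mathcal U_x|\le CB^2$, for a large constant $A_0$ we have
$$e^\Theta/\mathcal Z\le Ce^{-\ell}\qquad\text{when }\ell/4\le|x-2\ell|\le\ell. \tag{29}$$

Let $\Delta=\mathcal T\Theta-\mathbb E[\mathcal T\Theta]$. Changing variables to $x/\ell$, and integrating by parts, we get the two rules
$$\frac d{dt}\mathbb E[h]=\mathbb E[\mathcal Th]+\mathbb E[h\Delta],\qquad \mathbb E[h_x]=-\mathbb E[h\Theta_x]+O\Big(e^{-\ell}\int_\ell^{3\ell}|h|\Big). \tag{30}$$
We apply them only to functions $h$ that are continuous in $t$ with values in $L^1_{\rm loc}$. This is legitimate in the sense of distributions because $\varpi$ is $C^1$.

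Since $\Theta_{xx}=E-2A_0/\ell$, the second rule with $h=\Theta_x$ gives
$$\mathbb E[E]+\mathbb E[\Theta_x^2]\le C/\ell. \tag{31}$$

**Step 3. The weight avoids places where $\phi$ is large.** Let $|x-2\ell|\le\ell/4$ and $\frac12\sqrt\ell\le d\le\sqrt\ell$. By Sobolev's inequality on $[x-1,x+1]$,
$$\Theta(x+d)+\Theta(x-d)-2\Theta(x)=\int_{-d}^d(d-|r|)\Theta_{xx}(x+r)\,dr\ge C^{-1}\sqrt\ell\,n(x)^2-2A_0 .$$
The arithmetic–geometric mean inequality now gives
$$1\ge\int_{\sqrt\ell/2}^{\sqrt\ell}\big(\varpi(x+d)+\varpi(x-d)\big)\,\mathrm dd\ge C^{-1}\sqrt\ell\,\varpi(x)\,e^{\sqrt\ell\,n(x)^2/C}.$$
Hence $n^6\varpi\le C\ell^{-2}$. By (29), this bound holds for the remaining $x$ as well. So $\mathbb E[n^6E]\le C\ell^{-2}$, and Hölder's inequality with (31) gives
$$\mathbb E[n^2E]\le\mathbb E[E]^{2/3}\,\mathbb E[n^6E]^{1/3}\le C\ell^{-4/3}. \tag{32}$$

**Step 4. Almost monotonicity.** Set
$$\mathcal M(t)=\mathbb E\Big[\mathcal T\Theta-\frac{1-\beta^2}{2B^2}\phi\phi_t\Big].$$
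By the definition of $\mathcal U$ and (31), $\mathcal M=I/B^2+O(1)$.

The function $(x-2\ell)^2/\ell$ is homogeneous of degree one in $(t,x)$, so $\mathcal T^2\Theta=B^{-2}\mathcal T^2\mathcal U$. From (28) and (30),
$$\mathcal M'\ge\mathbb E[\Delta^2]-C\,\mathbb E\Big[n\sqrt E\,\big(|\Delta|+|\Theta_x|+t^{-1}+\sqrt E\big)\Big]-C\mathsf r .$$
Apply Cauchy–Schwarz with (31) and (32), and absorb the term containing $\Delta$. This gives
$$\mathcal M'\ge-C\ell^{-7/6}-C\mathsf r.$$
Finally, $\int_{t_1}^\infty\ell^{-7/6}dt\le C\mu^{-5/6}$. ∎

**Proof of Theorem 2.** By (11) it suffices to bound $z$. Since $\|z\|\le9\mu$ always, we may assume that $\eta/\mu$ is small in terms of $\alpha$. By (16), $\|z\|\le C\eta$ on $[0,t_1]$. Gronwall's lemma, (4) and (11) give
$$|p(t_0)-(\xi_N,\dot\xi_N)(t_0)|_\mu\le C(\eta/\mu+\mu^2).$$
Let $E_0=4u_0^2+U(0)$. Conservation of Newtonian energy gives $E_0-U\ge4\alpha^2\mu^2$ on $[\xi_N(t_0),\infty)$. Since $|U'|\le C\mu^2$, it follows that $E_0-U\ge3\alpha^2\mu^2$ on $[\xi(t_0),\infty)$. Also $u(t_0)>0$.

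Let $T>t_1$ be such that
$$\|z\|\le\alpha\mu/2\ \text{ on }[0,T],\qquad |q|\le\alpha\mu\ \text{ on }[t_1,T]. \tag{33}$$
This holds for $T$ close to $t_1$. By (9) and (10), on $[0,T]$,
$$4u^2+U(\xi)\ge E_0-\|z\|^2-C(\mu\eta+\mu^4)\ge E_0-\alpha^2\mu^2.$$
By continuity, $u\ge\alpha\mu/\sqrt2$ and $\dot\xi\ge\alpha\mu/2$ on $[t_0,T]$. In particular,
$$\xi\ge4\ell\ \text{ on }[t_1,T],\qquad \int_{t_1}^T\rho(\xi(t))\,dt\le C\mu .$$

Let $B^2=\nu+\sup_{[t_1,T]}\|z\|^2$. Lemma 8 gives $q\ge-C\mu^{-5/6}B^2$. By (33), the integrand defining $J$ lies in $[\alpha\mu/2,3\mu]$. Therefore
$$J\ge\tfrac12\alpha\mu|q|-C\mu^{1/6}B^2 .$$
Integrate (15) from $t_1$ and use (10):
$$\|z(t)\|^2+\mu|q(t)|\le C(\eta^2+\mu^{1/6}B^2)+C\int_{t_1}^t\rho\,|q|\,dt' .$$
Since $\int\rho/\mu\,dt\le C$, Gronwall's lemma bounds the left side by $C(\eta^2+\mu^{1/6}B^2)$. For small $\mu$ this gives
$$B^2+\mu\sup_{[t_1,T]}|q|\le C\eta^2 .$$
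This strictly improves (33), so it holds for every $T$. ∎

## 6. Proof of Theorem 3

Let $\delta=e^{-6/\mu}$, $g=\delta\operatorname{sech}x$ and $f=-g''+\sin g$. Then $\rho\le2\delta e^{-|\xi|/4}$, so the map $Z$ of Theorem 1 is an admissible family.

In this section $\gamma=\gamma(\mu)$, $X=\gamma(x-\mu t)$, $S=\gamma(t-\mu x)$ and $Q=K(X)$. Let $\phi=Q+v$ solve (2), with $z=(v,v_t)$ vanishing at $t=-T_1$. Then
$$v_{tt}-v_{xx}+v\cos Q=2\delta\operatorname{sech}x\,\operatorname{sech}^2X+O_{L^2}(\delta^2+\|z\|^2). \tag{34}$$

The homogeneous equation has the solutions $\partial_\xi Z_0$ and $\partial_uZ_0+t\partial_\xi Z_0$, evaluated at $(\mu t,\mu)$. On their symplectic complement, the conserved form $\int(v_t^2+v_x^2+v^2\cos Q+2\mu v_tv_x)\,dx$ is coercive, as in (12). So its propagator grows at most linearly. Duhamel's formula and a continuity argument give $\|z\|\le C\delta T_1^2$ for $|t|\le T_1$.

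Fix $0\le\chi\in C_c^\infty(0,1)$ with integral $1$, and write $\omega_k=\sqrt{1+k^2}$. The wave packet
$$\psi=\int\chi(k)(\tanh X-ik)e^{i(kX-\omega_kS)}\,dk$$
solves the homogeneous equation. It is a combination of two free Klein–Gordon waves with coefficients $\tanh X$ and $1$, so $\vec\psi=(\psi,\psi_t)$ is uniformly bounded in $\mathcal H$.

By the Riemann–Lebesgue lemma, $\Omega(\vec\psi,\partial_jZ_0(\mu t,\mu))\to0$ as $t\to\infty$. The pairing with $\partial_\xi Z_0$ is constant in time, hence zero. The pairing with $\partial_uZ_0$ is then also constant, hence zero.

We compute the leading contribution of the source. Use the variables $(x,X)$, in which $S=(x/\gamma-X)/\mu$, and put $\varkappa=k+\omega_k/\mu$. The Fourier transforms of $\operatorname{sech}$ and $\operatorname{sech}^2$ give
$$\mathcal A:=\iint2\operatorname{sech}x\,\operatorname{sech}^2X\;\psi\,dx\,dt=\frac{2\pi^2i}{\gamma\mu}\int\chi(k)\operatorname{sech}\Big(\frac{\pi\omega_k}{2\gamma\mu}\Big)\frac{(\varkappa/2-k)\,\varkappa}{\sinh(\pi\varkappa/2)}\,dk .$$
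The last integrand is nonnegative and $\pi\sqrt2<5$, so $|\mathcal A|\ge e^{-5/\mu}$. The times $|t|>T_1$ contribute $O(e^{-50/\mu})$ to $\mathcal A$. By (34),
$$|\Omega(\vec\psi,z)(T_1)|\ge\delta|\mathcal A|-C\delta e^{-50/\mu}-C\delta^2T_1^5\ge\tfrac12e^{-11/\mu}.$$

Suppose that at time $T_1$ the solution is at distance $d\le\delta$ from some $Z_0(p)$ with $|u|<4\mu$. Then $|p-(\mu T_1,\mu)|\le C\delta T_1^2$. So $z(T_1)$ is a tangent vector at $(\mu T_1,\mu)$ up to an error $O(d+\delta^2T_1^4)$. Pairing with $\vec\psi$ gives $d\ge e^{-11/\mu}/C$.

Now consider the family $Z^*$. Its points with $|\xi-100/\mu|\ge10/\mu$ are at distance at least $1$ from the solution at time $T_1$. Its other points differ from $Z_0(p)$ by at most $e^{-22/\mu}$. The distance at time $T_1$ is therefore at least $e^{-12/\mu}$. At time $-T_1$ the solution equals $Z_0(-100/\mu,\mu)$, which is within $e^{-25/\mu}$ of $Z^*(-100/\mu,\mu)$. ∎
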